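\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Family}{\mathcal{F}}
\newcommand{\Cr}{\operatorname{cr}}

\begin{document}

\title{Spanning Trees with Low Crossing Number by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We give a short proof of Har-Peled's theorem that, for $n$ points
    in $\R^d$, a spanning tree with crossing number
    $O(\min(t\log n,\, n^{1-1/d}))$ can be found in polynomial time,
    where $t$ is the optimum. The first bound holds for all set
    systems of bounded VC dimension. One deterministic greedy
    algorithm attains both bounds. The first follows by averaging over
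    the edges of an optimal tree, and the second by averaging over
    hyperplanes, once per dimension.
\end{abstract}

\section{Introduction}

Reweighting is the classical way to build a spanning tree that no
hyperplane crosses often. Welzl \cite{W88} and Chazelle and Welzl
\cite{CW89} add one cheap edge at a time, and double the weight of
every hyperplane that it crosses. For $n$ points in $\R^d$ this gives
crossing number $O(n^{1-1/d})$. A given point set may admit a far
better tree. To compete with the optimum $t$, Har-Peled \cite{HP09}
replaced reweighting by repeated rounding of a linear program (LP),
and he recovered the worst case bound from LP duality.

Here we show that reweighting already has both guarantees, and we
shorten the geometric part of its analysis. The proofs use no LP, no
randomness and no general position assumption. We quote only standard
facts on counting and listing the sets of the input. Throughout, $d$
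is fixed and $\log$ is to base $2$.

\medskip\noindent
\textbf{Competing with the optimal tree.}
For any system of $m$ sets on $n$ points, the greedy tree has crossing
number at most $t\log n+\log m$. The reason is that, while the forest
has $k$ components, an optimal tree offers $k-1$ edges that could be
added next. For bounded VC dimension the bound is $O(t\log n)$. In
\cite{HP09}, except for points in the plane, the algorithm is
randomized and the bound has an extra term
$O(\log^2 n/\log\log n)$. See Theorem~\ref{thm:approx}.

\medskip\noindent
\textbf{The worst case in $\R^d$.}
For the bound $O(n^{1-1/d})$, one needs that among any $k$ points, some
two are separated by only an $O(k^{-1/d})$ fraction of a given
collection of hyperplanes. Our argument, in outline, is this. Let each
point walk until it has met an $\varepsilon$ fraction of the
hyperplanes. Some hyperplane is then reached, from the same side, by
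an $\varepsilon/2$ fraction of the points. Stop these points there,
and repeat inside that hyperplane. If $k(\varepsilon/2)^d>1$, then two
points have collided after $d$ rounds, so at most a $2d\varepsilon$
fraction of the hyperplanes separated them at the start. See
Lemma~\ref{lem:packing} and Theorem~\ref{thm:main}.

\paragraph{Previous work.}
The algorithm and inequality \eqref{eq:product} below are those of
\cite{W88,CW89}, run in the manner of Kruskal's algorithm. Averaging
over an optimal solution is the usual analysis of greedy set cover.
Bil\`o et al.\ \cite{BGRS04} adapted that analysis to crossing trees,
and got ratio $O(r\log n)$ when each edge crosses at most $r$ sets.
Csik\'os and Mustafa \cite{CM22} analyzed a randomized reweighting
scheme, assuming only that each subset of the points has a matching
with low crossing number; their bound has an additive term
$O(\log(mn)\log n)$. We know of no reference for
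Theorem~\ref{thm:approx}, though so short an argument may be folklore.
Heavier tools give better ratios: Chekuri et al.\ \cite{CVZ09} get
$O(\log m/\log\log m)$ by dependent rounding in the spanning tree
polytope.

Up to constants, the statement of Lemma~\ref{lem:packing} is the
packing lemma of Chazelle and Welzl \cite{CW89}. Its standard proof
(see \cite{W92} for the plane) replaces weighted hyperplanes by copies
in general position, bounds from below the number of vertices of their
arrangement in a ball of the crossing distance, and compares disjoint
balls with the whole arrangement. The dual LP in \cite{HP09} is
analyzed in this way too, with the bound on balls quoted from
\cite{W92}; see also \cite{GKM14} for a variant of the LP proof. The
idea of walking to a nearby hyperplane and continuing inside it comes
from that bound on balls. Our change is to apply the pigeonhole
principle to the points after each step. A single induction then
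proves the packing lemma itself, for arbitrary weights, and the
copies, balls and vertices are not needed. Other routes to the optimal
bound rest on deeper results, such as Haussler's packing lemma
\cite{H95} or polynomial partitioning \cite{KMS12}. The recent
sampling method of \cite{CM26} avoids packing, but loses logarithmic
factors.

\paragraph{Organization.}
Section~\ref{sec:approx} describes the algorithm and compares its tree
with the optimum, in an arbitrary set system. Section~\ref{sec:geom}
proves the worst case bound for hyperplanes, and with it the main
theorem. Section~\ref{sec:concl} closes with an open question.

\section{Approximating the minimum crossing number}
\label{sec:approx}

Let $P$ be a set of $n\ge 2$ points, and let $\Family$ be a family of
$m\ge1$ subsets of $P$, given as a list. An \emph{edge} is a pair of
points of $P$. It \emph{crosses} a set $S$ if exactly one of its
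endpoints is in $S$. For a set $F$ of edges, let $c_S(F)$ count those
that cross $S$. The \emph{crossing number} of $F$ is
$\Cr(F)=\max_{S\in\Family}c_S(F)$. We write $t$ for the least crossing
number of a spanning tree of $P$.

\begin{example}\label{ex:halfspaces}
    For $P\subseteq\R^d$, let $\Family$ consist of the subsets cut off
    by halfspaces whose boundary avoids $P$. These subsets correspond
    to the open cells of the arrangement of the $n$ hyperplanes
    $\{(a,b) : a\cdot p=b\}$, $p\in P$, in $\R^{d+1}$. So
    $m=O(n^{d+1})$, and $\Family$ can be listed in polynomial time
    \cite{EOS86}.

    A hyperplane \emph{crosses} a segment if it strictly separates the
    endpoints. A slight translation moves any hyperplane off $P$ and
    keeps all its crossings. Hence $\Cr(F)$ is the largest number of
    segments of $F$ crossed by a hyperplane.\footnote{Counting also
       the segments with exactly one endpoint on the hyperplane costs
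       at most a factor of $2$, since each counted segment is crossed
       by one of two slight translates of the hyperplane.}
\end{example}

\paragraph{The algorithm.}
We grow a forest $F$ on $P$, starting with no edges. At any moment,
the \emph{weight} of $S\in\Family$ is $w(S)=2^{c_S(F)}$, and the
\emph{length} of an edge is the total weight of the sets it crosses.
\begin{quote}
    \emph{While $F$ is disconnected, add to it a shortest edge that
       joins two different components, and update the weights.}
\end{quote}
Call the resulting spanning tree $T$. Computing it takes $O(n^3m)$
operations on integers of $O(n+\log m)$ bits.

Let $W_k$ be the total weight when $F$ has $k$ components, and let
$\lambda_k$ be the length of the edge chosen at that moment. Adding
this edge doubles the weights of exactly the sets that it crosses, so
$W_{k-1}=W_k+\lambda_k$. Since $W_n=m$, and no final weight exceeds
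$W_1$,
\begin{equation}\label{eq:product}
    2^{\Cr(T)}\;\le\; W_1\;=\;
    m\prod_{k=2}^{n}\Bigl(1+\frac{\lambda_k}{W_k}\Bigr).
\end{equation}

\begin{lemma}\label{lem:average}
    For $k=2,\dots,n$, we have $\lambda_k/W_k\le t/(k-1)$.
\end{lemma}

\begin{proof}
    Let $T^*$ be a spanning tree with crossing number $t$. When $F$
    has $k$ components, the total length of $T^*$ is
    $\sum_{S}w(S)\,c_S(T^*)\le tW_k$. Since $T^*$ is connected, at
    least $k-1$ of its edges join different components of $F$, and
    each of these has length at least $\lambda_k$.
\end{proof}

\begin{theorem}\label{thm:approx}
    For every set system $(P,\Family)$, the algorithm finds, in
    deterministic polynomial time, a spanning tree $T$ with
    \[
        \Cr(T)\le t\log n+\log m.
    \]
    If $m=n^{O(1)}$, and in particular if the VC dimension is bounded,
    then $\Cr(T)=O(t\log n)$.
\end{theorem}

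\begin{proof}
    As $t$ is a nonnegative integer, $1+tx\le(1+x)^t$ for $x\ge0$. So
    \eqref{eq:product} and Lemma~\ref{lem:average} give
    \[
        2^{\Cr(T)}
        \le m\prod_{k=2}^n\Bigl(1+\frac{t}{k-1}\Bigr)
        \le m\prod_{k=2}^n\Bigl(\frac{k}{k-1}\Bigr)^{t}
        = m\,n^t .
    \]
    Suppose that $m=n^{O(1)}$; by the Sauer--Shelah lemma
    \cite{Sa72,Sh72}, VC dimension $\tau$ implies $m\le(n+1)^\tau$. If
    $t\ge1$, then $\log m=O(t\log n)$. If $t=0$, then each set of
    $\Family$ is $\emptyset$ or $P$, and $\Cr(T)=0$.
\end{proof}

\section{The worst case bound in $\R^d$}
\label{sec:geom}

For points and hyperplanes there is a second estimate of
$\lambda_k/W_k$, which does not involve~$t$.

\begin{defn}
    Let $H$ be a finite set of hyperplanes with positive weights. For
    points $p,q$ on none of them, the \emph{crossing distance}
    $\delta_H(p,q)$ is the total weight of the hyperplanes of $H$ that
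    separate $p$ from $q$. It satisfies the triangle inequality, since
    a hyperplane that separates $p$ from $q$ separates any third point
    from one of the two. Whenever hyperplanes coincide, we merge them
    and add their weights; this changes no distance.
\end{defn}

\begin{lemma}\label{lem:packing}
    Let $0<r\le W$, and let $H$ be a finite set of weighted
    hyperplanes in $\R^d$ with total weight at most $W$. Let $Q$ be a
    finite set of points on none of these hyperplanes, with
    $\delta_H(p,q)\ge 2dr$ for all distinct $p,q\in Q$. Then
    $|Q|\le(2W/r)^d$.
\end{lemma}

\begin{proof}
    We use induction on $d$. The claim is clear if $|Q|\le1$, and this
    covers $d=0$. So assume that $d\ge1$ and $|Q|\ge2$.

    From each $p\in Q$, walk in a straight line to another point of
    $Q$, perturbing the target slightly so that the walk meets the
    hyperplanes one at a time.\footnote{The target need only avoid the
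       finitely many hyperplanes spanned by $p$ and a $(d-2)$-flat
       $h_1\cap h_2$, with $h_1,h_2\in H$.} The hyperplanes met have
    total weight at least $2dr\ge r$. List them in the order met, and
    let $H_p$ be the shortest prefix of weight at least $r$. Then
    \[
        \sum_{h\in H} w(h)\,\bigl|\{p\in Q : h\in H_p\}\bigr|
        =\sum_{p\in Q}w(H_p)\ge r|Q|,
    \]
    so some hyperplane $h$ belongs to $H_p$ for at least $r|Q|/W$
    points $p$. At least half of these points lie on the same side of
    $h$. They form a set $Q'$ with $|Q|\le(2W/r)\,|Q'|$.

    Let $G=H\setminus\{h\}$. For $p\in Q'$, let $p'$ be the point where
    its walk meets $h$. This point is on no hyperplane of $G$, and
    $\delta_G(p,p')<r$ by the minimality of $H_p$. Distinct points
    $p,q\in Q'$ are not separated by $h$, so
    \[
        \delta_G(p',q')\;>\;\delta_G(p,q)-2r
        \;=\;\delta_H(p,q)-2r\;\ge\;2(d-1)r .
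    \]
    In particular, $p'\neq q'$. The nonempty intersections $g\cap h$,
    for $g\in G$, are hyperplanes of $h\cong\R^{d-1}$. With the
    inherited weights, they have total weight at most $W$ and define
    the same distance $\delta_G$ on $h$. Induction, applied to the
    points $p'$, gives $|Q'|\le(2W/r)^{d-1}$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
    For a set $P$ of $n$ points in $\R^d$, let $t$ be the least
    crossing number of a spanning tree with respect to hyperplanes. A
    spanning tree of $P$ with crossing number
    $O(\min(t\log n,\,n^{1-1/d}))$ can be found in deterministic
    polynomial time.
\end{theorem}

\begin{proof}
    For $d=1$, join the points in sorted order. For $d\ge2$, run the
    algorithm on the set system of Example~\ref{ex:halfspaces}.
    Theorem~\ref{thm:approx} gives $\Cr(T)=O(t\log n)$.

    For the other bound, consider the moment when $F$ has $k\ge2$
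    components. Represent each $S\in\Family$ by a hyperplane that
    avoids $P$ and cuts off $S$, and give it weight $w(S)$. The length
    of an edge is now the crossing distance between its endpoints, and
    $0<\lambda_k\le W_k$. Take one point from each component. These $k$
    points have pairwise distances at least $\lambda_k$, so
    Lemma~\ref{lem:packing}, with $r=\lambda_k/(2d)$, gives
    $k\le(4dW_k/\lambda_k)^d$. That is,
    \[
        \lambda_k/W_k\le 4d\,k^{-1/d}.
    \]
    Take logarithms in \eqref{eq:product}. Since
    $\log(1+x)\le 3x/2$ for $x\ge0$, and
    $\int_0^n x^{-1/d}\,dx\le 2n^{1-1/d}$,
    \[
        \Cr(T)\;\le\;\log m+6d\sum_{k=2}^n k^{-1/d}
        \;\le\;\log m+12d\,n^{1-1/d}\;=\;O(n^{1-1/d}).\qedhere
    \]
\end{proof}

\begin{remark}[Different budgets for different sets]
    Har-Peled \cite{HP09} notes that his LP can demand fewer crossings
    of some sets than of others, and leaves open how to do this with
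    reweighting. Suppose that we are given integers $t_S\ge1$, and
    that some spanning tree $T^*$ has $c_S(T^*)\le t_S$ for all $S$.
    Use the weights $w(S)=(1+1/t_S)^{c_S(F)}$, and let $S$ contribute
    $w(S)/t_S$ to the length of each edge crossing it. Again
    $W_{k-1}=W_k+\lambda_k$, and now $T^*$ has length at most $W_k$.
    As before, $\lambda_k\le W_k/(k-1)$, and so $W_1\le mn$. Since
    $(1+1/t_S)^{t_S}\ge2$, we get $c_S(T)\le t_S\log(mn)$ for
    every~$S$.
\end{remark}

\section{Conclusions}
\label{sec:concl}

Both halves of the main theorem come from one estimate on the edge
that the greedy algorithm picks,
\[
    \frac{\lambda_k}{W_k}\le
    \min\Bigl(\frac{t}{k-1},\ \frac{4d}{k^{1/d}}\Bigr).
\]
The algorithm does not need to know $t$, and it uses no geometry once
the sets are listed. We do not know whether the ratio $O(\log n)$ is
tight for this algorithm on points and hyperplanes, even in the plane.

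\end{document}
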